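\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Stochastic Duality for the\\ Multi--species ASEP$(q,j)$ and $q$--TAZRP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Kuan's duality theorem for the multi--species ASEP$(q,j)$, its space reversal, and the multi--species $q$--TAZRP. It covers every spin and every number of species, on finite and infinite intervals.

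An exchange of two particles in ASEP$(q,j)$ factors into a hop to the right followed by a hop to the left. Tested against the duality function, a hop in one configuration is equivalent to the opposite hop in the other, and this equivalence is a summation by parts. No quantum group, Hecke algebra or fusion procedure is used.
\end{abstract}

\section{Introduction}

This paper reproves the main theorem of \cite{K1} by a short direct argument. We first recall the earlier results and how they were obtained.

Sch\"utz \cite{S} derived a self--duality of the asymmetric simple exclusion process (ASEP) from its quantum group symmetry. Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} extended this to ASEP$(q,j)$, where a site holds up to $2j$ particles. Kuan \cite{K1} then constructed a version with $n-1$ species and proved its duality; the case $j=1/2$ was found independently by Belitsky and Sch\"utz \cite{BS}. The proof in \cite{K1} applies the co--product to a central element of $\mathcal{U}_q(\mathfrak{gl}_n)$, computes the resulting matrix entries, and conjugates by a ground state. The duality function is extracted from a product of $q$--exponentials. A limit $j\to\infty$ gives a duality for the multi--species $q$--deformed totally asymmetric zero range process ($q$--TAZRP) of Takeyama \cite{T}.

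Other approaches have appeared since. The same function is a duality for a stochastic vertex model, by the intertwining property of the $R$--matrix \cite{K2}. It is also a limit of the orthogonal dualities that Franceschini, Kuan and Zhou build from unitary symmetries \cite{FKZ}. The process can be obtained from ASEP by stochastic fusion \cite{K3}, which also recovers the duality function of \cite{CGRS}, or as a random walk on a Hecke algebra \cite{Bu}. Schur--Weyl duality gives another proof for $j=1/2$ \cite{K4}.

The proof here has three steps.
\begin{itemize}
\item The factorials in the duality function at one site form the weight of a lattice path. Moving one step of the path changes one factor of the weight (Lemma \ref{Diff}).
\item Up to constants, the generator on a bond is a product of two operators, each of which moves a single particle (Proposition \ref{Factor}). The exclusion constraint is dropped between the two moves.
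\item Each of the two operators satisfies a duality of its own, which amounts to
$$
\sum_{k=1}^n (A_k-A_{k-1})B_k=\sum_{k=1}^n A_k(B_k-B_{k+1}),\qquad A_0=B_{n+1}=0
$$
(Proposition \ref{Hop}).
\end{itemize}
The only $q$--identity needed is \eqref{Basic} below. In contrast with fusion, sites are not split into smaller ones, no averaging over arrangements within a site takes place, and the case $j=1/2$ is not an input. The argument verifies a known function, whereas the algebraic method also explains how to find it.

The ingredients have antecedents. Up to normalization, the one--particle operators are the ladder operators of quantum Howe duality \cite{Z,TVW}, and the factorization reflects the familiar relation between the Casimir elements of the two commuting quantum groups. The path weight is a normalized $q$--rook number of a Ferrers board \cite{GR}. Neither theory is used below. Direct proofs for zero range processes appear in \cite{BCS} for one species and in \cite{K2} for the multi--species $q$--Hahn Boson, and our treatment of the $q$--TAZRP is of the same kind. The passage from part (a) to part (b) by reversing the classes is from \cite{K1}. The contribution of this paper is the one--particle duality of Proposition \ref{Hop} and the resulting proof for ASEP$(q,j)$.

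Section \ref{Desc} recalls the processes and the theorem. Section \ref{Paths} rewrites the duality function using lattice paths, and Section \ref{Gen} factors the generator. Section \ref{Results} proves the theorem and reads off the reversible measures.

\section{Description of Processes and Statement of Results}\label{Desc}

Fix $q\in(0,1)$, $n\geq 2$, a positive integer $m=2j$, and an interval $I\subseteq\Z$. For $r\in\Z$ set
$$
[r]=\frac{q^r-q^{-r}}{q-q^{-1}},\qquad \{r\}=\frac{1-q^{2r}}{1-q^2}=q^{r-1}[r],
$$
and for $r\geq0$ let $[r]!=[1]\cdots[r]$. For $\mu\in\Z_{\geq 0}^n$ write $\mu_{\leq k}=\mu_1+\dots+\mu_k$, and define $\mu_{<k},\mu_{\geq k},\mu_{>k}$ in the same way. Let $|\mu|=\mu_{\leq n}$, let $\bar\mu=(\mu_n,\dots,\mu_1)$, and let $e_1,\dots,e_n$ be the unit vectors. The quantity $\mu_{\leq k}$ is written $\mu_{[1,k]}$ in \cite{K1}.

The state space $\cS$ consists of all $\eta=(\eta^x)_{x\in I}$ with $\eta^x\in\Z_{\geq0}^n$ and $|\eta^x|=m$. The entry $\eta^x_k$ counts the particles of class $k$ at $x$, and class $n$ represents holes. Put $M_k(\eta)=\sum_x\eta_k^x$. All boundaries are closed, so these totals are conserved.

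\begin{definition}
In the multi--species ASEP$(q,j)$, called type $A_n$, spin $j$ ASEP in \cite{K1}, a class $k$ particle at $x$ and a class $l\neq k$ particle at $x+1$ trade places at rate $c_{kl}(\eta^x,\eta^{x+1})$, where
\begin{equation}\label{Rates}
c_{kl}(\mu,\lambda)=q^{\sgn(k-l)}\cdot q^{2\mu_{<k}}\{\mu_k\}\cdot q^{2\lambda_{>l}}\{\lambda_l\}.
\end{equation}
Its generator is $\cL=\sum_x\cL_{x,x+1}$, with one term for each bond of $I$.
\end{definition}

\begin{definition}
In the multi--species $q$--TAZRP, each site holds an arbitrary finite number of particles of classes $1,\dots,n-1$. A class $i$ particle moves from $x$ to $x+1$ at rate $g_i(\xi^x)$, where $g_i(\alpha)=q^{2\alpha_{<i}}\{\alpha_i\}$.
\end{definition}

The \emph{space--reversed} version of either process is obtained by interchanging the roles of $x$ and $x+1$.

\begin{definition}
Markov processes $\eta(t)$ and $\xi(t)$ are dual with respect to $D$ if
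$$
\E_\eta[D(\eta(t),\xi)]=\E_\xi[D(\eta,\xi(t))]
$$
for all initial states $\eta,\xi$ and all $t\geq0$.
\end{definition}

A superscript $\eta$ or $\xi$ on an operator indicates the variable on which it acts. For finite $I$, each process stays in a finite set of states, so duality is equivalent to the equality of the two generators applied to $D$. Multiplying $D$ by a function of conserved quantities preserves duality.

\begin{theorem}[{\cite[Theorem 2.5]{K1}}]\label{Main}
(a) The multi--species ASEP$(q,j)$ on $I$ is self--dual with respect to
$$
D_1(\eta,\xi)=\prod_{x\in I}[\eta_1^x]!\prod_{i=1}^{n-1}1_{\eta^x_{\leq i}\geq\xi^x_{\leq i}}\,
\frac{[\eta^x_{\leq i+1}-\xi^x_{\leq i}]!}{[\eta^x_{\leq i}-\xi^x_{\leq i}]!}\;
q^{\xi_i^x\left(2mx+2\sum_{z>x}\eta^z_{\leq i}+\eta^x_{\leq i}\right)}.
$$

(b) The space--reversed multi--species ASEP$(q,j)$, with state $\eta$, is dual to the multi--species ASEP$(q,j)$, with state $\xi$, with respect to
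$$
D_2(\eta,\xi)=\prod_{x\in I}[m-\eta^x_{\leq n-1}]!\prod_{i=1}^{n-1}1_{m-\eta^x_{\leq n-i}\geq\xi^x_{\leq i}}\,
\frac{[m-\eta^x_{\leq n-i-1}-\xi^x_{\leq i}]!}{[m-\eta^x_{\leq n-i}-\xi^x_{\leq i}]!}\;
q^{-\xi_i^x\left(2\sum_{z>x}\eta^z_{\leq n-i}+\eta^x_{\leq n-i}\right)}.
$$
The space--reversed multi--species $q$--TAZRP, with state $\eta$, is dual to the multi--species $q$--TAZRP, with state $\xi$, with respect to
$$
D_3(\eta,\xi)=\prod_{x\in I}\prod_{i=1}^{n-1}q^{2\xi_i^x\sum_{y\leq x}\eta^y_{\leq n-i}}.
$$
\end{theorem}

\textbf{Remarks.} A product containing a vanishing indicator is zero. For infinite $I$, the formulas are read as follows. In $D_1$ and $D_2$, a site at which $\xi$ has only holes contributes the constant $[m]!$, so we divide the factor of every site by $[m]!$. As in \cite{K1}, these two functions are taken to be zero if $\xi$ has infinitely many particles other than holes. That property is conserved, so this case is trivial. We set $q^{\infty}=0$, $q^{-\infty}=\infty$ and $0\cdot\infty=0$. There is no restriction on $\eta$, and none on $\xi$ in $D_3$.

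Except in Section \ref{Infinite}, we assume that $I=\{a,\dots,b\}$ is finite.

\section{From Lattice Paths to the Duality Function}\label{Paths}

Throughout, $p$ denotes either $q$ or $q^{-1}$. For all integers $r,s,c$,
\begin{equation}\label{Basic}
p^r[r-c]-p^s[s-c]=p^{r+s-c}[r-s],
\end{equation}
because both sides equal $p^{-c}(p^{2r}-p^{2s})/(p-p^{-1})$. Define
$$
\rho^p_k(\mu)=p^{\mu_{<k}-\mu_{>k}}[\mu_k].
$$
A term containing $\rho_k^p(\mu)$ is understood to be zero when $\mu_k=0$.

\subsection{Path Weights}

To $\mu,\alpha\in\Z_{\geq0}^n$ with $|\mu|=|\alpha|$ associate the path
$$
\up^{\mu_1}\dn^{\alpha_1}\,\up^{\mu_2}\dn^{\alpha_2}\cdots\up^{\mu_n}\dn^{\alpha_n}
$$
from height $0$ to height $0$, where $\up$ is a unit step up and $\dn$ is a unit step down. Give a down step starting at height $h$ the weight $[h]$, and let $W(\mu,\alpha)$ be the product of these weights.

The $i$th descent runs from height $\mu_{\leq i}-\alpha_{<i}$ to height $\mu_{\leq i}-\alpha_{\leq i}$. A path that goes below zero picks up the factor $[0]=0$. Hence
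\begin{equation}\label{W}
W(\mu,\alpha)=[\mu_1]!\prod_{i=1}^{n-1}1_{\mu_{\leq i}\geq\alpha_{\leq i}}\frac{[\mu_{\leq i+1}-\alpha_{\leq i}]!}{[\mu_{\leq i}-\alpha_{\leq i}]!},
\end{equation}
which is the one--site factor of $D_1$. A path passes between heights $h-1$ and $h$ equally often in both directions, so it has the same weight when traversed backwards:
\begin{equation}\label{Mirror}
W(\mu,\alpha)=W(\bar\alpha,\bar\mu).
\end{equation}

\begin{lemma}\label{Diff}
Suppose $|\mu|=|\alpha|+1$ and $|\beta|=|\lambda|+1$. Set $A_0=B_{n+1}=0$ and, for $1\leq k\leq n$,
$$
A_k=p^{\mu_{\leq k}}W(\mu,\alpha+e_k),\qquad B_k=p^{\beta_{\geq k}}W(\lambda+e_k,\beta).
$$
Then for $1\leq k\leq n$,
\begin{align*}
A_k-A_{k-1}&=p^{1+\alpha_{\geq k}}\,\rho^p_k(\mu)\,W(\mu-e_k,\alpha),\\
B_k-B_{k+1}&=p^{1+\lambda_{\leq k}}\,\rho^{1/p}_k(\beta)\,W(\lambda,\beta-e_k).
\end{align*}
\end{lemma}

\begin{proof}
The paths in $A_k$ and $A_{k-1}$ have the form
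$$
X\,\up^{\mu_k}\,\dn\,Y\qquad\text{and}\qquad X\,\dn\,\up^{\mu_k}\,Y,
$$
where $X$ ends at height $\mu_{<k}-\alpha_{<k}$. For $k=1$, the word $X$ is empty and the second path has weight zero, in agreement with $A_0=0$.

If $\mu_k=0$, the paths coincide and $A_k=A_{k-1}$. Otherwise, delete the displayed $\dn$ together with an adjacent $\up$ from the block $\up^{\mu_k}$. All other down steps keep their heights, and in both cases the path of $(\mu-e_k,\alpha)$ remains. So by \eqref{Basic},
\begin{align*}
A_k-A_{k-1}&=\big(p^{\mu_{\leq k}}[\mu_{\leq k}-\alpha_{<k}]-p^{\mu_{<k}}[\mu_{<k}-\alpha_{<k}]\big)\,W(\mu-e_k,\alpha)\\
&=p^{\mu_{\leq k}+\mu_{<k}-\alpha_{<k}}[\mu_k]\,W(\mu-e_k,\alpha).
\end{align*}
Since $|\mu|=|\alpha|+1$, the exponent equals $1+\alpha_{\geq k}+\mu_{<k}-\mu_{>k}$. This proves the first identity. By \eqref{Mirror}, the second is the first with $(\mu,\alpha,k)$ replaced by $(\bar\beta,\bar\lambda,n+1-k)$.
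\end{proof}

\subsection{A Symmetric Form of the Duality Function}

From now on, allow configurations in $(\Z_{\geq0}^n)^I$ with arbitrary site totals, and treat holes like any other class. When $|\eta^x|=|\xi^x|$ for all $x$, define
$$
F(\eta,\xi)=q^{H(\eta,\xi)}\prod_{x\in I}W(\eta^x,\xi^x),\qquad
H(\eta,\xi)=\sum_{x,z\in I}\sgn(z-x)\sum_{i=1}^n\xi_i^x\,\eta^z_{\leq i}.
$$
The exponent $H$ makes sense for any two configurations.

\begin{lemma}\label{Same}
On $\cS\times\cS$, the functions $D_1$ and $F$ agree up to a nonzero conserved factor.
\end{lemma}

\begin{proof}
By \eqref{W}, only the powers of $q$ need to be compared. For $i<n$, the coefficient of $\xi^x_i$ in $H$ is $2\sum_{z>x}\eta^z_{\leq i}+\eta^x_{\leq i}-M_{\leq i}(\eta)$. The coefficient of $\xi_n^x=m-\xi^x_{<n}$ is $m(a+b-2x)$. Since $\sum_x(a+b-2x)=0$, the terms with $i=n$ add up to $\sum_x\xi^x_{<n}\big(2mx-m(a+b)\big)$. Thus the exponent in $D_1$ is
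$$
H(\eta,\xi)+\sum_{i<n}M_i(\xi)\big(M_{\leq i}(\eta)+m(a+b)\big).\qedhere
$$
\end{proof}

\section{Factorization of the Generator}\label{Gen}

For neighboring sites $x,y$, let $\eta_k^{x\to y}$ be the result of moving one class $k$ particle from $x$ to $y$. Define the \emph{hopping operator}
$$
T_{x,y}f(\eta)=\sum_{k=1}^n\rho_k^p(\eta^x)\,f(\eta_k^{x\to y}),\qquad p=q^{y-x}.
$$
Take $(r,s,c)=(\mu_{\leq k},\mu_{<k},|\mu|)$ in \eqref{Basic} and sum over $k$. The sum telescopes and gives
\begin{equation}\label{Total}
\sum_{k=1}^n\rho^p_k(\mu)=[\,|\mu|\,].
\end{equation}

\begin{proposition}\label{Factor}
On $\cS$,
$$
\cL_{x,x+1}=q^{2m-2}\big(T_{x,x+1}T_{x+1,x}-[m][m+1]\big).
$$
\end{proposition}

\begin{proof}
Let $\mu=\eta^x$ and $\lambda=\eta^{x+1}$. The product $T_{x,x+1}T_{x+1,x}$ moves a class $k$ particle to the right and then a class $l$ particle to the left, with weight $\rho^q_k(\mu)\rho_l^{1/q}(\lambda+e_k)$. If $k=l$, the configuration is unchanged. If $k\neq l$, the two particles have traded places, and
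$$
\rho_k^q(\mu)=q^{1-m}q^{2\mu_{<k}}\{\mu_k\},\qquad
\rho_l^{1/q}(\lambda+e_k)=q^{\sgn(k-l)}q^{1-m}q^{2\lambda_{>l}}\{\lambda_l\}.
$$
The weight is therefore $q^{2-2m}c_{kl}(\mu,\lambda)$, so the two sides have the same off--diagonal entries. By \eqref{Total}, both sides annihilate constants, so the diagonal entries agree as well.
\end{proof}

\section{Stochastic Duality and Reversible Measures}\label{Results}

The main step is the following duality for a single hop.

\begin{proposition}\label{Hop}
Let $y=x\pm1$. Suppose that $|\eta^x|=|\xi^x|+1$, $|\xi^y|=|\eta^y|+1$, and $|\eta^z|=|\xi^z|$ for all other $z$. Then
$$
T^\eta_{x,y}F(\eta,\xi)=T^\xi_{y,x}F(\eta,\xi).
$$
\end{proposition}

\begin{proof}
Put $p=q^{y-x}$ and $(\mu,\lambda,\alpha,\beta)=(\eta^x,\eta^y,\xi^x,\xi^y)$. Every site other than $x$ and $y$ lies on the same side of both. Hence moving a class $k$ particle of $\eta$ from $x$ to $y$ multiplies $q^H$ by $p^{\alpha_{\geq k}+\beta_{\geq k}}$, and moving a class $k$ particle of $\xi$ from $y$ to $x$ multiplies it by $p^{\mu_{\leq k}+\lambda_{\leq k}}$. With $C=q^{H(\eta,\xi)}\prod_{z\neq x,y}W(\eta^z,\xi^z)$, Lemma \ref{Diff} gives
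\begin{align*}
T^\eta_{x,y}F&=C\sum_k\rho_k^p(\mu)\,p^{\alpha_{\geq k}+\beta_{\geq k}}\,W(\mu-e_k,\alpha)\,W(\lambda+e_k,\beta)
=\frac Cp\sum_k(A_k-A_{k-1})B_k,\\
T^\xi_{y,x}F&=C\sum_k\rho_k^{1/p}(\beta)\,p^{\mu_{\leq k}+\lambda_{\leq k}}\,W(\mu,\alpha+e_k)\,W(\lambda,\beta-e_k)
=\frac Cp\sum_kA_k(B_k-B_{k+1}).
\end{align*}
The last two sums are equal by summation by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(a) for finite $I$]
Let $y=x+1$. On $\cS\times\cS$,
$$
T^\eta_{x,y}T^\eta_{y,x}F=T^\eta_{x,y}T^\xi_{x,y}F=T^\xi_{x,y}T^\eta_{x,y}F=T^\xi_{x,y}T^\xi_{y,x}F.
$$
The middle equality holds because the operators act on different variables. In the other two, the outer operator changes the totals of one configuration at $(x,y)$ to $(m-1,m+1)$, and Proposition \ref{Hop} then applies to the inner operator. (In the first equality it is used with $x$ and $y$ interchanged.) By Proposition \ref{Factor}, $\cL^\eta_{x,x+1}F=\cL^\xi_{x,x+1}F$. Sum over the bonds and apply Lemma \ref{Same}.
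\end{proof}

\subsection{Charge--Parity Symmetry}

Let $\bar\eta$ be $\eta$ with the classes reversed at every site. From \eqref{Rates},
$$
c_{n+1-k,\,n+1-l}(\bar\mu,\bar\lambda)=c_{lk}(\lambda,\mu).
$$
So if $\eta(t)$ is the space--reversed process, then $\bar\eta(t)$ is the multi--species ASEP$(q,j)$. Substituting $\bar\eta^x_{\leq i}=m-\eta^x_{\leq n-i}$ into $D_1$ gives
$$
D_1(\bar\eta,\xi)=q^{m(2b+1)M_{<n}(\xi)}D_2(\eta,\xi).
$$
The prefactor is conserved, so the first statement of Theorem \ref{Main}(b) follows from (a).

\subsection{The $q$--TAZRP}\label{ZRP}

A class $i$ jump of $\xi$ from $x$ to $x+1$ multiplies $D_3$ by $q^{2\eta^{x+1}_{\leq n-i}}$. A class $k$ jump of $\eta$ from $x+1$ to $x$ multiplies it by $q^{2\xi^x_{\leq n-k}}$. The rates telescope:
$$
q^{2\alpha_{\leq r}}-1=(q^2-1)\sum_{i\leq r}g_i(\alpha).
$$
Therefore the bond $(x,x+1)$ contributes the same amount,
$$
(q^2-1)\,D_3(\eta,\xi)\sum_{i+k\leq n}g_i(\xi^x)\,g_k(\eta^{x+1}),
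$$
to each of the two generators applied to $D_3$. This completes the proof of Theorem \ref{Main} for finite $I$.

\subsection{Infinite Intervals}\label{Infinite}

It remains to pass to the limit. In this subsection, holes are not counted as particles.

Fix $t$ and the initial states $\eta,\xi$. The total jump rate across a bond is bounded, so each process can be built from independent Poisson clocks of a fixed rate on the bonds, with independent marks selecting the moves \cite{H}. Almost surely, the bonds whose clocks are silent up to time $t$ cut $I$ into finite pieces. Let $\eta^{(N)}$ and $\xi^{(N)}$ be the processes that use only the clocks inside $I\cap[-N,N]$. On any given piece, they agree with the full processes up to time $t$ once $N$ is large.

\emph{ASEP$(q,j)$.} Let $\xi$ have finitely many particles. Choose integers $h_i(x)$ with $h_i(x-1)-h_i(x)=\eta^x_{\leq i}$. As $\eta$ evolves, increase $h_i(x)$ by the net number of particles of class at most $i$ that cross from $x$ to $x+1$. Let $\widehat D$ be $D_1$ with $h_i(x)$ in place of $\sum_{z>x}\eta^z_{\leq i}$.

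The difference of these two quantities, possibly infinite, depends neither on $x$ nor on time. The same is true of $mx+\bar h_i(x)+\sum_{z>x}\eta^z_{\leq n-i}$, where $\bar h_i$ are the heights of $\bar\eta$. So $D_1(\eta,\xi)$ and $D_2(\eta,\xi)$ equal $\widehat D(\eta,\xi)$ and $\widehat D(\bar\eta,\xi)$, respectively, times conserved factors in $[0,\infty]$. It suffices to prove self--duality for $\widehat D\geq 0$.

Suppose that $[-N,N]$ contains the particles of $\xi$. For the truncated processes, $\widehat D$ is likewise a conserved multiple of the function $D_1$ of the interval $I\cap[-N,N]$. Hence
$$
\E\big[\widehat D(\eta^{(N)}(t),\xi)\big]=\E\big[\widehat D(\eta,\xi^{(N)}(t))\big].
$$
Almost surely, for large $N$ both random variables equal their counterparts for the full processes. Each is at most $K^{1+Z}$, where $K$ does not depend on $N$ and $Z$ is as follows.
\begin{itemize}
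\item On the left, $Z$ counts the rings on the bonds $(x,x+1)$ for which $\xi$ has a particle at $x$. Each ring changes $h_i(x)$ by at most one.
\item On the right, $Z$ counts the jumps of $\xi^{(N)}$. Here we use that the initial heights grow at most linearly in $|x|$. The total jump rate is at most a constant times the number of particles.
\end{itemize}
In both cases $Z$ is stochastically dominated by a Poisson variable whose mean does not depend on $N$. The second moments are therefore uniformly bounded, and the expectations converge.

\emph{$q$--TAZRP.} Write $D_3=q^{2P}$. Here $P$ counts the pairs formed by a class $k$ particle of $\eta$ at $y$ and a class $i$ particle of $\xi$ at $x$, with $y\leq x$ and $i+k\leq n$. No jump destroys a pair, so if $P=\infty$ initially, both sides of the duality vanish.

Let $P<\infty$. The computation of Section \ref{ZRP} holds bond by bond, so the truncated processes are dual. Suppose that $i+k\leq n$, that class $k$ occurs in $\eta$, and that class $i$ occurs in $\xi$. Since $P$ is finite, the positions of the former particles are bounded below and those of the latter are bounded above. The silent bonds provide such bounds up to time $t$, uniformly in $N$. All pairs thus lie in finitely many pieces, so for large $N$ the truncation does not affect $P$. Bounded convergence finishes the proof of Theorem \ref{Main}. \qed

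\subsection{Reversible Measures}

The reversible measures of \cite[Proposition 2.6]{K1} are a by--product. Let $I$ be finite, and restrict to configurations with fixed totals $M_1,\dots,M_n$. On this set, the inequalities $\eta^x_{\leq i}\geq\xi^x_{\leq i}$ for all $x$ and $i$ force $\eta=\xi$, so $F$ is a diagonal matrix. The duality then reads
$$
\cL(\eta,\xi)F(\xi,\xi)=\cL(\xi,\eta)F(\eta,\eta),
$$
which is detailed balance for $1/F(\xi,\xi)$. Now $W(\mu,\mu)=\prod_i[\mu_i]!$, and
$$
H(\xi,\xi)+\sum_{k<l}M_kM_l=2\sum_{y<x}\sum_{k<l}\xi_k^x\xi_l^y+\frac12\sum_x\Big(m^2-\sum_i(\xi_i^x)^2\Big).
$$
Consequently
$$
\frac1{F(\xi,\xi)}\ \propto\ \prod_{x\in I}\prod_{i=1}^n\frac{q^{(\xi_i^x)^2/2}}{[\xi_i^x]!}\ \prod_{y<x}\prod_{i=1}^{n-1}q^{-2\xi^y_{i+1}\xi^x_{\leq i}},
$$
which is the formula of \cite{K1}.

\end{document}
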